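# Quantum Polynomial Hierarchies and State Designs: universality, an oracle separation, and tight round bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum polynomial hierarchy with unentangled proofs (QPH) contains QMA(2), and it is open whether it contains NEXP. Unentangled proofs do reach NEXP once their amplitudes are promised to have a rigid form, and one might hope that alternating quantifiers could enforce such a promise. We show that they cannot do so as a test on copies of a state. Any game with constantly many alternating quantum proofs and polynomially many copies of an input state has nearly the same value on a state design of high enough polynomial order as on a Haar-random state. This remains true for $o(n/\log n)$ alternations and designs of order $2^{o(n)}$. It follows that QSZK is not contained in QPH relative to a unitary oracle. We also show that the threshold $n/\log n$ is tight.

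## 1 Introduction

Gharibian, Santha, Sikora, Sundaram and Yirka [GSSSY22] defined QPH by letting two competing provers take constantly many turns sending unentangled quantum states to a verifier. Agarwal, Gharibian, Koppula and Rudolph [AGKR24] introduced the pure-state version, pureQPH, and Grewal and Rudolph [GR25] proved that the two coincide. The third level lies between QMA(2) and NEXP. Whether any level contains NEXP is unknown.

There is a natural route to such a containment. Unentangled proofs capture NEXP if their amplitudes are promised to be non-negative [JW23, BFM24]. A single proof suffices if the verifier can detect superposition [BM24]. In both cases the extra power forces a proof to have a rigid form, such as $\sum_x|x\rangle|b_x\rangle$, which encodes an exponentially long string.

An unaided verifier cannot enforce this. With random signs, such states form approximate *designs*: polynomially many copies look Haar-random. That argument says nothing about competing provers, who know the state exactly and can send any function of it. This leaves the following question.

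> *Can alternating unentangled provers convince a verifier of a property that distinguishes one state design from another?*

We answer it, and determine how many alternations are needed.

An **$(r,p,T)$-game** on an $n$-qubit input $Y$ consists of a Hermitian operator $M$ with $\|M\|\le1$ and a choice of $\mathrm{opt}_j\in\{\max,\min\}$ for $1\le j\le r$. Its payoff and value are
$$g(Y,z_1,\dots,z_r)=\langle\Theta,M\Theta\rangle,\qquad \Theta=(Y\otimes z_1\otimes\cdots\otimes z_r)^{\otimes T},$$
$$\mathrm{val}(Y)=\underset{z_1}{\mathrm{opt}_1}\cdots\underset{z_r}{\mathrm{opt}_r}\;g(Y,z_1,\dots,z_r).$$
Each move $z_j$ ranges over the unit vectors of a space of dimension at most $2^p$. The operator $M$ need not be efficient. Mixed-state moves are covered by purification.

**Our results.**

*1. Universality.* For a random unit vector $Y\in\mathbb C^d$, define its *deficiency* at order $t$ by
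$$\Delta_t(Y)=\ln\dim \mathrm{Sym}^t(\mathbb C^d)-S\big(\mathbb E\,(YY^\dagger)^{\otimes t}\big).$$
It vanishes exactly for $t$-designs, and in particular for Haar-random states.

**Theorem 1.1.** *There is a constant $c_0$ such that the following holds. Let $0<\varepsilon\le1/2$, let $k\ge(rpT/\varepsilon)^{c_0r}$ be an integer, and suppose $t=2k^2$ satisfies $t^2\le2^n$. Let $Y,Y'$ be independent random $n$-qubit states with $\Delta_t(Y),\Delta_t(Y')\le k$. Then every $(r,p,T)$-game satisfies*
$$\mathbb E\,|\mathrm{val}(Y)-\mathrm{val}(Y')|\le\varepsilon .$$

*2. Lower bounds for certifying states.* A game *separates* two sets of states with gap $\delta$ if its values on one set exceed its values on the other by at least $\delta$. A *phase state* is $2^{-n/2}\sum_x\pm|x\rangle$. A *function state* is $2^{-(n-1)/2}\sum_{x\in\{0,1\}^{n-1}}\pm|x\rangle|b_x\rangle$ with $b_x\in\{0,1\}$. A *subset state* is a uniform superposition over a set of strings.

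**Corollary 1.2.** *Let $r=o(n/\log n)$ and $p,T,1/\delta\le\mathrm{poly}(n)$. For all large $n$ divisible by $8$, no $(r,p,T)$-game separates any of the following pairs with gap $\delta$:*

1. *function states and phase states;*
2. *phase states, and states whose overlap with every phase state is at most $2^{-n/4}$;*
3. *maximally entangled states of two $n/2$-qubit systems, and states of Schmidt rank at most $2^{n/4}$;*
4. *subset states of size $2^{n/8}$, and subset states of size $2^{n/4}$.*

*Item 2 holds even if the signs of the phase states are promised to form a codeword of a fixed linear code of dual distance at least $2^{n/10}$.*

*3. An oracle separation.* Classically, $\mathsf{SZK}\subseteq\mathsf{AM}\subseteq\mathsf{PH}$ relative to every oracle. The quantum analogue fails.

**Theorem 1.3.** *There is a unitary oracle $U$ such that $\mathsf{QSZK}^U\not\subseteq\mathsf{pureQPH}^U$, and hence $\mathsf{QSZK}^U\not\subseteq\mathsf{QPH}^U$. This holds with controlled and inverse queries, and even if the hierarchy is allowed $o(n/\log n)$ alternations.*

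*4. A matching upper bound.*

**Theorem 1.4.** *There is an $(O(n/\log n),n,2)$-game that separates function states from phase states with gap $1/\mathrm{poly}(n)$.*

So with polynomial resources, the first task of Corollary 1.2 takes $\Theta(n/\log n)$ moves in this game model.

**Related work.** The closest work is by Jeronimo, Magrafta, Slote and Wu [JMSW24]. They showed that the fourth task above is hard without proofs, and that support size can be estimated with proofs promised to be subset states. Using de-Merlinization [Aar06, HLM17], they also observed that one unrestricted proof can be replaced by polynomially many copies of the input. That argument optimizes over a linear space of witnesses, so it does not apply to several unentangled proofs or to alternation.

Alrabiah, Arunachalam, Grewal and Wright [AAGW26] use designs to prove lower bounds for testing low-degree phase states. Weggemans [Weg24] proves lower bounds that allow unentangled proofs, using pairs of unitaries that are close as channels. In item 3 of Corollary 1.2, every YES state is nearly orthogonal to every NO state. Oracle lower bounds for other quantum hierarchies appear in [AIK22, AB24].

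**Techniques.** We interpolate by $Y_\theta=\cos\theta\,Y+\sin\theta\,Y'$, as in Slepian's comparison method, and show that the derivative of $\mathrm{val}(Y_\theta)$ is small. There are three steps.

*1. A Stein identity.* Gaussian integration by parts holds approximately for any $X$ of small deficiency. It does so even if the test function also depends on an arbitrary vector $Z$ correlated with $X$, at a cost governed by its derivative in $Z$. The proof selects a number of copies with a small entropy increment, a device familiar from information-theoretic de Finetti theorems [BCY11]. It then bounds the Wigner–Yanase skew information [WY63].

*2. Critical points.* Suppose $z$ is a near-critical point of a polynomial $\mathcal L(X,\cdot)$. A Newton correction removes the dependence of the gradient in $X$ on $z$. The Stein identity then expresses the derivative of $\mathcal L$ under a rotation of $X$ as the imaginary part of a real trace. This step uses only criticality, so it treats maximizing and minimizing moves alike.

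*3. From games to critical points.* Clarke's generalized gradients [Cla83] give a random tree of optimal plays in which every move is stationary on average. We sparsify it by sampling, in the manner of Maurey [Pis81]; see [GY24] for a related use of sampling in alternating games. The whole tree then becomes a single vector $z$.

**Discussion and open questions.** Our results do not separate QPH from NEXP. They rule out a black-box test for rigid proofs, but a protocol might avoid needing one. The oracle in Theorem 1.3 is unitary, and we do not know a classical one. We also do not know whether Theorem 1.1 extends to any two ensembles with equal moments, when these moments are far from Haar.

**Organization.** Section 2 fixes notation. Section 3 proves the Stein identity, and Section 4 proves Theorem 1.1. Section 5 gives the lower bounds, the oracle, and the upper bound.

## 2 Preliminaries

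**Notation.** Inner products are antilinear in the first argument. We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Entropies use natural logarithms. Constants in $O(\cdot)$ are absolute.

When $N$ is a power of two, $G$ denotes a uniformly random one of the $N^2$ Hermitian Pauli operators on $\mathbb C^N$. For a unit vector $X$,
$$\mathbb E_G\,GXX^\dagger G=I/N,\qquad \mathbb E_G\,G\otimes G=\mathrm{SWAP}/N.\tag{1}$$
On $\mathrm{Sym}^L(\mathbb C^N)$, let $J_G=\sum_{i=1}^LG_i$.

### 2.1 Tame polynomials

A *polynomial* on a complex Hilbert space $\mathcal E$ is a polynomial in the coordinates $\psi_i$ and their conjugates. Let $K$ be a polynomial whose values are linear maps $\mathcal U\to\mathcal V$. Vectors and scalars are the cases where $\mathcal U$, or both spaces, equal $\mathbb C$. We collect its derivatives into operators
$$\bar\partial^jK=\sum_{i_1,\dots,i_j}|i_1\dots i_j\rangle\otimes\frac{\partial^jK}{\partial\bar\psi_{i_1}\cdots\partial\bar\psi_{i_j}},\qquad
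\partial^jK=\sum_{i_1,\dots,i_j}\langle i_1\dots i_j|\otimes\frac{\partial^jK}{\partial\psi_{i_1}\cdots\partial\psi_{i_j}}.$$
A subscript restricts the derivatives to one block of variables.

For a vector $V$, the operator $\partial V$ is its complex-linear Jacobian. For a real scalar $\mathcal L$, the derivative in direction $\xi$ is $2\,\mathrm{Re}\langle\xi,\bar\partial\mathcal L\rangle$, and $\partial\bar\partial\mathcal L$ is a Hermitian operator on $\mathcal E$.

**Definition 2.1.** For $D\ge1$, the polynomial $K$ is *$(\Lambda,D)$-tame* at a point if its degree is at most $D$ and, at that point, $\|\partial^jK\|,\|\bar\partial^jK\|\le\Lambda D^j$ for all $j\ge0$.

Adjoints and sub-blocks preserve tameness. If $K_i$ is $(\Lambda_i,D_i)$-tame, then $K_1+K_2$ is $(\Lambda_1+\Lambda_2,\max_iD_i)$-tame. By the Leibniz rule, $K_1K_2$ is $(\Lambda_1\Lambda_2,D_1+D_2)$-tame.

### 2.2 Generalized gradients

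Let $F$ be a locally Lipschitz function of real variables. Its *Clarke gradient* $\partial^\circ F(x)$ is the convex hull of all limits of $\nabla F(x_i)$, taken along points of differentiability $x_i\to x$. We use the following facts [Cla83, Chapter 2].

- The graph of $\partial^\circ F$ is closed.
- If $F$ is $C^1$, then $\partial^\circ F(x)=\{\nabla F(x)\}$.
- If $F(x')\le F(x)+\zeta\cdot(x'-x)+o(\|x'-x\|)$, or the same holds with $\ge$, then $\zeta\in\partial^\circ F(x)$.

## 3 A Stein identity for designs

Throughout this section and Section 4.1, $k$ is a positive integer, $t=2k^2$, and $N\ge t$ is a power of two.

### 3.1 Entropy increments

**Lemma 3.1.** *Let $\omega'$ be a state on $\mathrm{Sym}^{L+1}(\mathbb C^N)\otimes\mathcal W$, and obtain $\omega$ by tracing out one copy of $\mathbb C^N$. Put $\gamma=\frac{N+L}{L+1}$ and $\delta=S(\omega)-S(\omega')+\ln\gamma$. Then $\delta\ge0$. If $L\le N$, then also*
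$$\mathbb E_G\|[J_G,\sqrt\omega]\|_2^2\le4(L+1)\delta .$$

*Proof.* Work on $\mathbb C^N\otimes\mathrm{Sym}^L(\mathbb C^N)\otimes\mathcal W$, and number the first copy $0$. Let $A=I\otimes\sqrt\omega$. The projector onto the subspace symmetric in all $L+1$ copies is
$$P=\frac{I+\sum_{i=1}^L\mathrm{SWAP}_{0i}}{L+1}=\frac{I+\frac1N\sum_GG\otimes J_G}{L+1}.$$

The number $\delta$ is the relative entropy $D(\omega'\,\|\,\gamma^{-1}I\otimes\omega)$. Jensen's inequality gives $D(\alpha\|\beta)\ge-2\ln\mathrm{tr}(\sqrt\alpha\sqrt\beta)$ for a state $\alpha$ and a positive semidefinite $\beta$. Hence
$$\sqrt\gamma\,e^{-\delta/2}\le\mathrm{tr}(\sqrt{\omega'}A)\le\|PAP\|_2 .$$
Since $\mathrm{tr}_0P=\gamma I$, we have $\|AP\|_2^2=\gamma$. It follows that $\delta\ge0$, and that
$$\|[P,A]\|_2^2=2\big(\|AP\|_2^2-\|PAP\|_2^2\big)\le2\gamma\delta .$$
By orthogonality of the Pauli operators, the left side equals $N(L+1)^{-2}\,\mathbb E_G\|[J_G,\sqrt\omega]\|_2^2$. Finally, $\gamma\le2N/(L+1)$. ∎

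The number $\gamma$ is the ratio of the dimensions of $\mathrm{Sym}^{L+1}$ and $\mathrm{Sym}^L$. Taking $\mathcal W=\mathbb C$ therefore shows that $\Delta_L$ is nondecreasing in $L$.

### 3.2 Estimating a polynomial from copies

Call a polynomial $h(X,Z)$ *balanced* if it is unchanged when $X$ and $Z$ are multiplied by independent phases.

**Lemma 3.2.** *Let $h$ be a balanced scalar polynomial on $\mathbb C^N\oplus\mathcal Z$ of degree at most $D$, where $D\ge1$, $k\ge2D^2$ and $L\ge k^2$. There is an operator $\hat h$ on $\mathrm{Sym}^L(\mathbb C^N)\otimes\mathrm{Sym}^k(\mathcal Z)$ with the following properties. The operator associated with $\bar h$ is $\hat h^\dagger$. For unit vectors $X,Z$ and $\Psi=X^{\otimes L}\otimes Z^{\otimes k}$, we have $\langle\Psi,\hat h\Psi\rangle=h(X,Z)$. If $h$ is $(\Lambda,D)$-tame at $(X,Z)$, then*
$$\|\hat h\Psi\|^2\le|h|^2+\tfrac2k\|\bar\partial_Zh\|^2+O(\Lambda^2D^4/k^2).$$

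*Proof.* Write $h=\sum_{a,b}h_{ab}(\bar X,\bar Z;X,Z)$. Here $h_{ab}$ has degree $a$ in each of $X,\bar X$ and degree $b$ in each of $Z,\bar Z$. Define $\hat h$ by
$$\langle X'^{\otimes L}\otimes Z'^{\otimes k},\,\hat h\Psi\rangle=\sum_{a,b}h_{ab}(\bar X',\bar Z';X,Z)\,\langle X',X\rangle^{L-a}\langle Z',Z\rangle^{k-b}.$$
The first two properties are immediate.

Take $X'=X+\xi$ and $Z'=Z+\zeta$ with $\xi\perp X$ and $\zeta\perp Z$. The right side becomes
$$\sum_{i,j}\frac{\langle\xi^{\otimes i}\otimes\zeta^{\otimes j},\bar\partial_X^i\bar\partial_Z^jh\rangle}{i!\,j!}.$$
The standard decomposition $\mathrm{Sym}^L(\mathbb C^N)\cong\bigoplus_i\mathrm{Sym}^i(X^\perp)$ sends $(X+\xi)^{\otimes L}$ to $\bigoplus_i\binom Li^{1/2}\xi^{\otimes i}$, and likewise for $Z$. Comparing components gives
$$\|\hat h\Psi\|^2\le\sum_{i+j\le D}\frac{\|\bar\partial_X^i\bar\partial_Z^jh\|^2}{i!^2j!^2\binom Li\binom kj}\le\sum_{i,j}\frac{(2/L)^i(2/k)^j}{i!\,j!}\|\bar\partial_X^i\bar\partial_Z^jh\|^2 .$$
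Put $x=2D^2/L$ and $y=2D^2/k\le1$. The terms other than $(i,j)=(0,0),(0,1)$ sum to at most $\Lambda^2(e^{x+y}-1-y)=O(\Lambda^2D^4/k^2)$. ∎

### 3.3 Integration by parts with side information

**Lemma 3.3 (Stein identity).** *Let $(X,Z,\ell)$ be a finitely supported random triple. Here $X\in\mathbb C^N$ and $Z\in\mathcal Z$ are unit vectors, and the label $\ell$ takes at most $e^k$ values. Assume $\Delta_t(X)\le4k$, and let $\nu\ge1+\ln\dim\mathcal Z$.*

*For each label, let $V_\ell(X,Z)\in\mathbb C^N$ be a polynomial with $V_\ell(e^{i\alpha}X,e^{i\beta}Z)=e^{i\alpha}V_\ell(X,Z)$. Suppose $V=V_\ell$ is $(\Lambda,D)$-tame at $(X,Z)$ in every outcome. Then*
$$\Big|\mathbb E\Big[\langle X,V\rangle-\tfrac1N\mathrm{tr}\,\partial_XV\Big]\Big|=O\Big(\sqrt\nu\,\Big(\sigma+\frac{\Lambda D^2}{\sqrt k}\Big)\Big),\qquad\text{where }\sigma^2=\tfrac1N\,\mathbb E\|\partial_ZV\|_2^2 .$$

*Proof.* The left side is at most $2\Lambda D$, so we may assume $k\ge2(D+1)^2$.

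*Choosing the number of copies.* Let
$$\omega_L=\mathbb E\big[(XX^\dagger)^{\otimes L}\otimes(ZZ^\dagger)^{\otimes k}\otimes|\ell\rangle\langle\ell|\big].$$
Let $\mathcal W$ be the space of the last two factors, so that $\ln\dim\mathcal W\le k\nu$. Put
$$\delta_L=\ln\dim(\mathrm{Sym}^L(\mathbb C^N)\otimes\mathcal W)-S(\omega_L)\ge0.$$
The Araki–Lieb inequality gives $\delta_t\le\Delta_t(X)+2\ln\dim\mathcal W\le6k\nu$. So some $L$ with $k^2\le L<2k^2$ has $\delta_{L+1}-\delta_L\le6\nu/k$. For $\omega=\omega_L$, Lemma 3.1 gives
$$\mathbb E_G\|[J_G,\sqrt\omega]\|_2^2\le48k\nu.\tag{2}$$

*The test function.* The polynomial $h_G=\langle GX,V\rangle$ is balanced and $(\Lambda,D+1)$-tame. Let $\hat h_G$ be its operator from Lemma 3.2, controlled on the label. Differentiating $h_G(e^{i\theta G}X,Z)$ at $\theta=0$ gives
$$\langle\Psi,[J_G,\hat h_G]\Psi\rangle=\langle X,V\rangle+\langle GX\otimes GX,\bar\partial_XV\rangle-\langle GX,(\partial_XV)GX\rangle .$$
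Averaging with (1), we obtain
$$\mathbb E_G\,\mathrm{tr}(\omega[J_G,\hat h_G])=\mathbb E\Big[\langle X,V\rangle-\tfrac1N\mathrm{tr}\,\partial_XV\Big]+O(\Lambda D/N).\tag{3}$$

*Bounding the commutator.* Since $[\omega,J]=\sqrt\omega[\sqrt\omega,J]+[\sqrt\omega,J]\sqrt\omega$,
$$|\mathrm{tr}(\omega[J_G,\hat h_G])|\le\|[J_G,\sqrt\omega]\|_2\,\big(\|\hat h_G\sqrt\omega\|_2+\|\hat h_G^\dagger\sqrt\omega\|_2\big).\tag{4}$$
By (1), in every outcome,
$$\mathbb E_G|h_G|^2\le\frac{\Lambda^2}N,\qquad\mathbb E_G\|\bar\partial_Zh_G\|^2\le\frac{\Lambda^2D^2}N,\qquad\mathbb E_G\|\bar\partial_Z\bar h_G\|^2=\frac{\|\partial_ZV\|_2^2}N .$$
As $N\ge k^2$, Lemma 3.2 yields
$$\mathbb E_G\big(\|\hat h_G\sqrt\omega\|_2^2+\|\hat h_G^\dagger\sqrt\omega\|_2^2\big)\le2\sigma^2/k+O(\Lambda^2D^4/k^2).$$
Average (4) over $G$, apply Cauchy–Schwarz with this bound and (2), and compare with (3). ∎

## 4 The universality theorem

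### 4.1 Critical points

**Lemma 4.1.** *Let $(X,z)$ be a finitely supported random pair of unit vectors in $\mathbb C^N$ and $\mathcal K$, with $\Delta_t(X)\le4k$. Let $\mathcal L(X,z)$ be a real balanced polynomial, and let $0<\eta\le1/2$. Suppose that in every outcome:*

- *$\bar\partial\mathcal L$ and $\partial\bar\partial\mathcal L$ are $(1/2,D)$-tame;*
- *$\|\bar\partial_z\mathcal L-\mu z\|\le\eta$ for some real $\mu$, which may depend on the outcome.*

*Suppose also that $k\ge D^4\eta^{-8}$, and put $\nu=3+\ln\dim\mathcal K$. Then every Hermitian unitary $\Gamma$ on $\mathbb C^N$ satisfies*
$$\mathbb E\,\big|\mathrm{Im}\langle X,\Gamma\,\bar\partial_X\mathcal L\rangle\big|=O(\nu^{3/4}\eta^{1/4}).$$

*Proof.* **Making criticality exact.** The best choice of $\mu$ is $\mathrm{Re}\langle z,\bar\partial_z\mathcal L\rangle\in[-\frac12,\frac12]$. Round it towards zero to a multiple of $\eta$. Then
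$$R:=\bar\partial_z\mathcal L-\mu z-2\eta\beta$$
vanishes for some vector $\beta$ with $\|\beta\|\le1$.

Take the side information to be $Z=(z,\beta,\sqrt{1-\|\beta\|^2})/\sqrt2$. Take the label to be $(\mu,s)$, where $s\in\{\pm1\}$ is the sign of $\mathrm{Im}\langle X,\Gamma\bar\partial_X\mathcal L\rangle$. There are at most $2/\eta+2\le e^k$ labels. We regard $z$ and $\beta$ as linear functions of $Z$, which changes $D$ and first derivatives by a factor $\sqrt2$. For each label, $R$ is now a polynomial in $(X,Z)$, and it vanishes in every outcome.

Define the operator-valued polynomials
$$H=\partial_X\bar\partial_X\mathcal L,\qquad C=\partial_X\bar\partial_z\mathcal L,\qquad A=\partial_z\bar\partial_z\mathcal L-\mu I .$$
All three are $(1,D)$-tame, and $H$ and $A$ are Hermitian. Moreover,
$$\partial_XR=C,\qquad\partial_zR=A,\qquad\partial_\beta R=-2\eta I,\qquad\partial_z\bar\partial_X\mathcal L=C^\dagger .$$

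**An approximate inverse.** Let $u=\lceil1/\eta\rceil$ and
$$q(x)=(1-x^2)^u,\qquad\phi(x)=x\sum_{j=0}^{u-1}(1-x^2)^j .$$
Then $1-x\phi(x)=q(x)$. On $[-1,1]$ we have $0\le q\le1$ and $|xq(x)|\le u^{-1/2}$. We also have $|\phi(x)|\le\min(1/|x|,u|x|)\le\sqrt u$.

The polynomial $I-A^2$ has norm at most $1$, and its derivatives are those of $-A^2$. It is therefore $(1,2D)$-tame. It follows that
$$V_1=C^\dagger q(A)R,\qquad V_2=s\,\Gamma\big(\bar\partial_X\mathcal L-C^\dagger\phi(A)R\big)$$
are $(O(u),O(uD))$-tame. Both transform under phases as Lemma 3.3 requires, because $\mathcal L$ is balanced. For both, the term added to $\sigma$ in that lemma is $O(u^3D^2/\sqrt k)=O(\eta)$.

Since $R=0$ in every outcome, derivatives that fall on $C^\dagger q(A)$ or $C^\dagger\phi(A)$ contribute nothing to the Jacobians below.

**First application.** We have $V_1=0$ and
$$\partial_XV_1=C^\dagger q(A)C,\qquad\partial_zV_1=C^\dagger q(A)A,\qquad\partial_\beta V_1=-2\eta\,C^\dagger q(A).$$
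Any map $K$ into $\mathbb C^N$ satisfies $\|K\|_2^2\le N\|K\|^2$. So $\sigma=O(\sqrt\eta)$, and Lemma 3.3 gives
$$\tau:=\tfrac1N\,\mathbb E\,\mathrm{tr}\big(C^\dagger q(A)C\big)=O(\sqrt{\nu\eta}).$$

**Second application.** We have $V_2=s\Gamma\bar\partial_X\mathcal L$ and
$$\partial_XV_2=s\Gamma\big(H-C^\dagger\phi(A)C\big),\qquad\partial_zV_2=s\Gamma C^\dagger q(A),\qquad\partial_\beta V_2=2s\eta\,\Gamma C^\dagger\phi(A).$$
Since $q^2\le q$, we get $\sigma^2=O(\tau+\eta^2u)=O(\sqrt{\nu\eta})$. The trace of $\partial_XV_2$ is real, because $\partial_XV_2$ is a product of two Hermitian operators. Taking imaginary parts in Lemma 3.3 proves the claim. ∎

### 4.2 From games to critical points

Fix an $(r,p,T)$-game and put $m=(r+1)T$. Let $\theta\mapsto Y_\theta$ be a smooth unit-speed curve of unit vectors. For nonzero $z_1,\dots,z_r$, define
$$\tilde g(\theta,z_1,\dots,z_r)=g\big(Y_\theta,z_1/\|z_1\|,\dots,z_r/\|z_r\|\big),$$
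viewed as a function of real variables. At unit vectors,
$$\nabla_{z_j}\tilde g=2(\bar\partial_{z_j}g-Tg\,z_j).\tag{5}$$
This is twice the projection of $\bar\partial_{z_j}g$ onto $z_j^\perp$, so it has norm at most $2T$. The derivative in $\theta$ is also at most $2T$ in absolute value. Hence $\|\nabla\tilde g\|\le2m$.

A *play tree* is a complete $B$-ary tree of depth $r$ with a unit vector $z_a$ at each non-root node $a$. A node at depth $|a|=j$ holds a $j$th move. Each leaf determines a play.

**Lemma 4.2.** *Suppose $f(\theta)=\mathrm{val}(Y_\theta)$ is differentiable at $\theta$. Let $B\ge1$ be an integer, and put $\eta=2rm/\sqrt B$. There is a play tree such that:*

1. *every play has payoff $f(\theta)$;*
2. *the average of $\partial\tilde g/\partial\theta$ over all plays is within $\eta$ of $f'(\theta)$;*
3. *for each node $a$ at depth $j\ge1$, the average of $\nabla_{z_j}\tilde g$ over the plays through $a$ has norm at most $\eta$.*

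*Proof.* Let $F_j(x)$ be the value of the game from the position $x=(\theta,z_1,\dots,z_j)$. Thus $F_r=\tilde g$ and $F_0=f$. Each $F_j$ is locally Lipschitz. We claim that for $j<r$,
$$\partial^\circ F_j(x)\subseteq\mathrm{conv}\{\zeta:(\zeta,0)\in\partial^\circ F_{j+1}(x,z)\text{ for some optimal unit move }z\}.\tag{6}$$

Suppose first that $F_j$ is differentiable at $x$, with gradient $\zeta$. Let $z$ be an optimal move, say for the maximizer. For $(x',z')$ near $(x,z)$,
$$F_{j+1}(x',z')\le F_j(x')=F_{j+1}(x,z)+\zeta\cdot(x'-x)+o(\|x'-x\|).$$
So $(\zeta,0)\in\partial^\circ F_{j+1}(x,z)$. For the minimizer, reverse the inequality.

For general $x$, take points of differentiability tending to $x$ along which the gradients converge. Pass to a subsequence on which the optimal moves also converge. Their limit is optimal at $x$, and the graph of $\partial^\circ F_{j+1}$ is closed. Taking convex hulls proves (6). In particular, at positions consisting of unit vectors, every element of $\partial^\circ F_j$ has norm at most $2m$.

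We now prove the following by downward induction on $j$, with $\eta_j=2m(r-j)/\sqrt B$. For each such position $x$ and each $\zeta\in\partial^\circ F_j(x)$, there is a $B$-ary tree of optimal continuations with two properties. The average of $\nabla_x\tilde g$ over its plays is within $\eta_j$ of $\zeta$, and item 3 holds in it with $\eta_j$ in place of $\eta$.

The case $j=r$ is trivial. For $j<r$, write $\zeta$ as a convex combination using (6), and take $B$ independent samples from it. Their mean has expected squared distance at most $4m^2/B$ from $\zeta$. Fix samples $(\zeta_i,z^{(i)})$ whose mean is within $2m/\sqrt B$ of $\zeta$. Below the move $z^{(i)}$, attach the tree given by induction for $(\zeta_i,0)$. The first components give the required average of $\nabla_x\tilde g$. The second components give item 3 at the new nodes.

Finally, take $j=0$ and $\zeta=f'(\theta)$. ∎

### 4.3 Proof of Theorem 1.1

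Put $d=2^n$ and $N=2d$. The value and the deficiency are continuous. By rounding to a fine net, it suffices to prove the bound $\pi\varepsilon/4$ for finitely supported $Y,Y'$ of deficiency at most $k+1$.

**The interpolation.** In each outcome, change the phase of $Y'$ so that $\mathrm{Re}\langle Y,Y'\rangle=0$. This does not affect its value. Then $Y_\theta=\cos\theta\,Y+\sin\theta\,Y'$ and its derivative $\dot Y_\theta$ are unit vectors. Define
$$X_\theta=\frac{(Y_\theta,\dot Y_\theta)}{\sqrt2}=e^{i\theta\Gamma}X_0,\qquad\Gamma=\begin{pmatrix}0&-iI\\ iI&0\end{pmatrix}.$$

**The deficiency of $X_\theta$.** It does not depend on $\theta$, so take $\theta=0$. Consider the decomposition
$$\mathrm{Sym}^t(\mathbb C^{2d})=\bigoplus_{a=0}^t\mathrm{Sym}^a(\mathbb C^d)\otimes\mathrm{Sym}^{t-a}(\mathbb C^d).$$
Deleting the off-diagonal blocks of the $t$th moment of $X_0$ is an average over $t+1$ unitary conjugations. It therefore raises the entropy by at most $\ln(t+1)$.

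Block $a$ has weight $2^{-t}\binom ta$. It is unaffected by our choice of phase, and its state is the product of the $a$th moment of $Y$ and the $(t-a)$th moment of $Y'$. We use the monotonicity of deficiency and the bound $\dim\mathrm{Sym}^a(\mathbb C^d)\ge d^a/a!$. They show that the block-diagonal state has entropy at least $\ln((2d)^t/t!)-2(k+1)$.

Since $\dim\mathrm{Sym}^t(\mathbb C^{2d})\le e^{t^2/2d}(2d)^t/t!$, for large enough $c_0$ we get
$$\Delta_t(X_\theta)\le2(k+1)+\tfrac12+\ln(t+1)\le4k .$$

**The polynomial.** For almost every $\theta$, the function $f(\theta)=\mathrm{val}(Y_\theta)$ is differentiable in all of the finitely many outcomes. Fix such a $\theta$. In each outcome, take a tree from Lemma 4.2, with $B$ to be chosen below. Encode it as the unit vector
$$z=\bigoplus_a\lambda_az_a\in\mathcal K,\qquad\lambda_a=(rB^{|a|})^{-1/2},\qquad\dim\mathcal K\le rB^r2^p .$$
For a root-to-leaf path $\mathbf a=(a_1,\dots,a_r)$, define the linear map
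$$W_{\mathbf a}(X,z)=\big(\sqrt2X^{(1)},\,z^{(a_1)}/\lambda_{a_1},\dots,z^{(a_r)}/\lambda_{a_r}\big),$$
where superscripts denote blocks. It sends $(X_\theta,z)$ to $Y_\theta$ together with the corresponding play.

Let $\mathcal L=\mathbb E_{\mathbf a}\,g\circ W_{\mathbf a}$, for a uniformly random path $\mathbf a$. This is a real balanced polynomial that does not depend on the outcome.

**Tameness.** The vector $\Theta$ is a tensor product of $m$ linear factors. When all of them are unit vectors, $\|\partial^j\Theta\|\le m^j$. Hence $\bar\partial^i\partial^jg=(\partial^i\Theta)^\dagger M\,\partial^j\Theta$ has norm at most $m^{i+j}$.

A random path passes through $a$ with probability $B^{-|a|}=r\lambda_a^2$. So $\mathbb E_{\mathbf a}W_{\mathbf a}^\dagger W_{\mathbf a}\preceq2rI$. Also, $\|W_{\mathbf a}\|^2\le2rB^r$. The chain rule and Cauchy–Schwarz now give
$$\|\bar\partial\mathcal L\|\le m\sqrt{2r},\qquad\|\partial\bar\partial\mathcal L\|\le2rm^2,\qquad\|\bar\partial^i\partial^j\mathcal L\|\le\big(m\sqrt{2rB^r}\big)^{i+j}.$$
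Thus $\mathcal L/\kappa$ meets the tameness hypothesis of Lemma 4.1, with $\kappa=4rm^2$ and $D=(m\sqrt{2rB^r})^3$.

**Criticality.** Block $a$ of $\bar\partial_z\mathcal L$ is $r\lambda_a$ times the average of $\bar\partial_{z_{|a|}}g$ over the plays through $a$. By (5) and items 1 and 3 of Lemma 4.2,
$$\|\bar\partial_z\mathcal L-rTf(\theta)z\|\le r\eta/2\le\kappa\eta .$$
So $\mathcal L/\kappa$ meets the criticality hypothesis as well.

**Conclusion.** With $z$ held fixed, $\frac d{d\theta}\mathcal L(X_\theta,z)=2\,\mathrm{Im}\langle X_\theta,\Gamma\bar\partial_X\mathcal L\rangle$. Item 2 of Lemma 4.2 and Lemma 4.1 give
$$\mathbb E|f'(\theta)|\le\eta+O(\kappa\nu^{3/4}\eta^{1/4}),\qquad\nu\le3+\ln(rB^r2^p),$$
provided $\eta\le1/2$ and $k\ge D^4\eta^{-8}$.

Let $Q=\lceil rpT/\varepsilon\rceil\ge2$ and $B=Q^{c_1}$. Then $\kappa=O(Q^3)$, $\nu=O(c_1Q^2)$ and $\eta=O(Q^{2-c_1/2})$. For a large enough integer constant $c_1$, we have $\eta\le1/2$, and the bound above is at most $\varepsilon/2$. Moreover $D^4\eta^{-8}=Q^{O(r)}$, which is at most $k$ for large enough $c_0$. Integrating over $\theta\in[0,\pi/2]$ completes the proof. ∎

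## 5 Lower and upper bounds

### 5.1 Lower bound: certifying states

*Proof of Corollary 1.2.* Let $k=\lfloor2^{n/100}\rfloor$, $t=2k^2$, $d=2^n$ and $\varepsilon=\min(\delta,1)/2$. For large $n$, these satisfy the numerical hypotheses of Theorem 1.1. It therefore suffices to find a distribution of deficiency at most $k$ on each set in the statement.

Consider $Y=s^{-1/2}\sum_{x\in S}\pm|x\rangle$ with independent uniform signs. The set $S$, of size $s$, is one of the following:

- all of $\{0,1\}^n$;
- the graph of a uniformly random function $\{0,1\}^{n-1}\to\{0,1\}$;
- a uniformly random matching in $[\sqrt d]\times[\sqrt d]$, of size $s=2^{n/2}$ or $s=2^{n/4}$.

The $t$th moment of $Y$ is block diagonal. Its blocks are indexed by the set of strings that occur an odd number of times. Its entropy is thus at least the Shannon entropy of this set, for $t$ uniform samples from the random set $S$.

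With probability at least $1-t^2/s$, the samples are distinct. Conditioned on this, the set is uniform over at least $(d^t/t!)(1-t/\sqrt d)^{2t}$ possibilities in each of the cases. Hence
$$\Delta_t(Y)\le t^2/d+4t^2/\sqrt d+(t^3\ln d)/s=o(1).$$

The first two choices of $S$ prove item 1. A state supported on a matching of size $s$ has $s$ equal Schmidt coefficients, which proves item 3. Its overlap with any phase state is at most $\sqrt{s/d}\le2^{-n/4}$, which proves item 2. A uniform codeword of a linear code with dual distance greater than $2t$ is $2t$-wise independent. Its phase state therefore has the same $t$th moment as a uniformly random phase state.

For item 4, we use the following result of [JMSW24]. The $t$th moment of a uniformly random subset state of size $s$ is within trace distance
$$\gamma=O(t^2/d+t/\sqrt s+st/d)$$
of the Haar moment. The Fannes–Audenaert inequality then gives $\Delta_t\le\gamma t\ln d+\ln2$. This is at most $k$ for $s\in\{2^{n/8},2^{n/4}\}$. ∎

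### 5.2 Lower bound: QSZK versus QPH

*Proof of Theorem 1.3.* Embed the $n$-qubit space in $n+1$ qubits, and fix a basis state $e$ orthogonal to it. For an $n$-qubit state $Y$, let
$$\varphi_Y=(e-Y)/\sqrt2,\qquad U_Y=I-2\varphi_Y\varphi_Y^\dagger .$$
The unitary $U_Y$ is its own inverse and maps $e$ to $Y$.

For each $n$ divisible by $8$, the oracle contains one unitary $U_{Y_n}$. The state $Y_n$ is either maximally entangled or of Schmidt rank at most $2^{n/4}$. Let $\mathsf L$ be the set of strings $1^n$ for which $Y_n$ has low rank.

**Membership in QSZK.** The reduced state of $Y_n$ has trace distance either $0$ or at least $1-2^{-n/4}$ from the maximally mixed state. Watrous's distance test [Wat02] uses the preparation circuits as black boxes, so it shows that $\mathsf L\in\mathsf{QSZK}^U$. In this test the verifier sends one of the two states at random, and the prover names it.

**Replacing queries by copies.** Consider a polynomial-time verifier with $r=o(n/\log n)$ pure-state proofs and gap $\delta\ge1/\mathrm{poly}(n)$. Fix the oracle at all other lengths. Suppose the verifier is correct on $1^n$ for every allowed $Y$.

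We use the simulation of reflections due to Ji, Liu and Song [JLS18]. Let $P$ project onto the symmetric subspace of the query register together with $j$ copies of $\varphi_Y$. Then $P$ fixes $\varphi_Y^{\otimes(j+1)}$. For $v\perp\varphi_Y$, it satisfies $\|P(v\otimes\varphi_Y^{\otimes j})\|=\|v\|/\sqrt{j+1}$. So $I-2P$ simulates a query, controlled or not, with error at most $2/\sqrt{j+1}$.

This gives a game on input $\varphi_Y$ with $T_0=\mathrm{poly}(n)$ copies. Its value $F_0(\varphi_Y)$ is within $\delta/8$ of the verifier's value. The function $F_0$ is phase-invariant and $2T_0$-Lipschitz on unit vectors.

**Changing the input to $Y$.** Add an initial move $w$ for the maximizer, and play the preceding game on input $w$. Subtract $\lambda\Pi$ from the payoff, where
$$\Pi=\big(|\langle e,w\rangle|^2-\tfrac12\big)^2+\big(|\langle Y,w\rangle|^2-\tfrac12\big)^2,\qquad\lambda=\frac{(4T_0)^4}{(\delta/8)^3}.$$
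By the swap identity, $\Pi$ is the expectation of an operator of norm at most $3$ on two copies of $Y\otimes w$.

The penalty vanishes on the states $e^{i\alpha}\varphi_{e^{i\beta}Y}$. The squared distance from $w$ to the nearest such state is
$$2-\sqrt2\,\big(|\langle e,w\rangle|+|\langle Y,w\rangle|\big)\le4\sqrt\Pi .$$
By deviating from these states, the maximizer therefore gains at most $4T_0\Pi^{1/4}-\lambda\Pi\le\delta/8$. The new value is within $\delta/8$ of $\max_\beta F_0(\varphi_{e^{i\beta}Y})$.

Both sets of allowed states are closed under phases. After dividing the payoff by $1+3\lambda$, we obtain a game with $r+1$ moves that separates them with inverse-polynomial gap. For large $n$, this contradicts item 3 of Corollary 1.2.

**Diagonalization.** Enumerate the uniform verifiers together with their thresholds. For each one, choose a sufficiently large $n$ at which the oracle is still undefined. Fix, in any allowed way, all other undefined lengths that the verifier can query on $1^n$. Then choose $Y_n$ so that the verifier errs. The resulting language is outside $\mathsf{pureQPH}^U$. By purification, it is also outside $\mathsf{QPH}^U$. ∎

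### 5.3 Upper bound

*Proof of Theorem 1.4.* Split the first $n-1$ qubits into $b=O(n/\log n)$ blocks, of dimensions $K_j\le n$. Put $\psi_0=Y$. For $j=1,\dots,b$, the minimizer sends $w_j\in\mathbb C^{K_j}$. The maximizer replies with a state $\psi_j$ of the qubits after block $j$. Define
$$v_j=\sqrt{K_j}\,(w_j^\dagger\otimes I)\psi_{j-1},\qquad\alpha_j=\|\psi_j\psi_j^\dagger-v_jv_j^\dagger\|_2^2,\qquad\beta_j=1-\sum_i|w_{j,i}|^4 .$$
The payoff is
$$\langle\psi_b,\sigma_z\psi_b\rangle^2-8b\sum_j\alpha_j+64bn^2\sum_j\beta_j .$$
We have $\alpha_j=1+\|v_j\|^4-2|\langle\psi_j,v_j\rangle|^2$. Using swap operators, the payoff is therefore the expectation of an operator of norm $\mathrm{poly}(n)$ on two copies of the input and the moves. We show that the value is at least $1$ on function states and at most $0$ on phase states. Rescaling then proves the theorem.

*Function states.* The minimizer may send a superposition. As in [AGKR24], the maximizer responds to its heaviest basis state $i$. She sends $\psi_j=\sqrt{K_j}(\langle i|\otimes I)\psi_{j-1}$, which is again a function state. Thus $\psi_b$ is a basis state up to sign, and the first term of the payoff is $1$.

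We have $|w_{j,i}|^2\ge1-\beta_j$. So, up to a phase, $\|w_j-|i\rangle\|^2\le2\beta_j$ and $\|v_j-\psi_j\|^2\le2n\beta_j$. It follows that
$$\alpha_j\le(1+\|v_j\|)^2\cdot2n\beta_j\le8n^2\beta_j .$$
The payoff is at least $1$.

*Phase states.* The minimizer sends only basis states, so every $\beta_j=0$. Let $y_j$ be the phase state obtained by restricting $Y$ to his first $j$ choices and normalizing. Let $\delta_j$ be the distance from $\psi_j$ to $y_j$, minimized over phases. Thus $\delta_0=0$.

For any vector $v$, the average over $i$ of $\|\sqrt{K_j}(\langle i|\otimes I)v\|^2$ is $\|v\|^2$. He can therefore choose $i$ so that $v_j$ is within $\delta_{j-1}$ of $y_j$, up to a phase.

Write $x=\|v_j\|$ and $c=|\langle\psi_j,v_j\rangle|$. Then
$$\alpha_j\ge\tfrac12(1+x^2)^2-2c^2\ge\tfrac12(1+x^2-2c).$$
The quantity $1+x^2-2c$ is the squared distance from $\psi_j$ to $v_j$, minimized over phases. Hence $\delta_j\le\delta_{j-1}+\sqrt{2\alpha_j}$. Since $\langle y_b,\sigma_zy_b\rangle=0$,
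$$\langle\psi_b,\sigma_z\psi_b\rangle^2\le4\delta_b^2\le8b\sum_j\alpha_j .$$
The payoff is at most $0$. ∎
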